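\documentclass[12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\etal}{\emph{et~al.}}
\newcommand{\nil}{\mathrm{nil}}
\renewenvironment{proof}{\par\noindent\emph{Proof.}}{\hfill$\Box$\par\medskip}
\title{Kinetic All Nearest Neighbors\\ from Three Sorted Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ points move in the plane along polynomial trajectories of degree at most
a constant $s$. Rahmati, Abam, King, Whitesides, and Zarei proved that
\textit{all the nearest neighbors} and the \textit{closest pair} can be
maintained by a deterministic kinetic data structure (KDS) with $O(n)$ space,
$O(n\log n)$ preprocessing time, $O(n^2\beta_{2s+2}^2(n)\log n)$ events, and
total processing time $O(n^2\beta_{2s+2}^2(n)\log^2 n)$. Here $n\beta_d(n)$ is
the length of the longest Davenport--Schinzel sequence of order $d$ on $n$
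symbols.

\vspace{5pt}
We give a short, self-contained proof of this theorem that needs neither
triangulations nor range trees. We keep the points sorted in three directions,
and when two consecutive points swap, one three-step rule repairs the
\textit{Semi-Yao graph} by looking only at edges incident to those two points.
As a by-product we obtain a KDS for this graph that is local, uses linear space,
and has $O(n^2)$ events.

\vspace{5pt}
A separate short argument derives their bounds for the \textit{Euclidean minimum
spanning tree} from the ordinary kinetic Delaunay triangulation, and improves
them by a nearly logarithmic factor.
\end{abstract}

\section{Introduction}
A \textit{kinetic data structure} (KDS), in the sense of Basch, Guibas, and
Hershberger~\cite{BGH}, follows an attribute of a set of moving objects by
maintaining a proof that its current value is correct. In this paper the objects
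form a set $P$ of $n$ points in the plane. Their coordinates are polynomials in
the time $t$ of degree at most $s$, where $s\ge1$ is a constant.

The \textit{all nearest neighbors} problem asks, for every point of $P$, for
another point of $P$ at minimum distance from it. The \textit{closest pair}
problem asks for the smallest of these distances and a pair attaining it. Both
can be solved by way of the \textit{Semi-Yao graph}, also known as the
$\Theta_6$-graph~\cite{Clarkson,Keil}. To form it, divide the plane around each
point $p$ into six wedges of angle $\pi/3$, and in each nonempty wedge join $p$
to the point whose projection on the bisector is closest to $p$.

The main theorem of Rahmati, Abam, King, Whitesides, and
Zarei~\cite[Theorem~7]{RAKWZ} provides a deterministic, efficient, linear-space
KDS for all the nearest neighbors. Our purpose is to give a simpler proof of it.

\subsection{Our Approach}
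As in~\cite{RAKWZ}, we maintain the Semi-Yao graph and select short edges from it
with kinetic tournaments. The difficulty is to maintain the graph in linear
space. The graph is determined by the orders of the points in three directions,
and these orders undergo only $O(n^2)$ swaps. However, a swap can take the chosen
point $b$ out of a wedge of a point $a$, and finding its successor appears to
require a range search.

We show that the graph already holds the answer: the successor is one of two
particular neighbors of $b$ (Lemma~\ref{lem:swap}). The proof uses a single
property of the three orders, namely that no point precedes another in all of
them. We also replace the weight-balanced tournaments of earlier work by trees of
fixed shape, so that there are no rotations to analyze.

\subsection{KDS Framework}
The proof maintained by a KDS consists of \textit{certificates}, each a sign
condition on a constant number of points. Their failure times are kept in a
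priority queue, and a failure is an \textit{event}. As usual, roots of
polynomials of constant degree can be computed and compared in constant time.

A KDS is \textit{compact} if it has $O(n\,\mathrm{polylog}\,n)$ certificates. It
is \textit{local} if each point is involved in polylogarithmically many of them,
and \textit{local on average} if this holds for the average over the points. It
is \textit{efficient} if its worst-case number of events is within a
polylogarithmic factor of the worst-case number of changes to the attribute.
Following~\cite{RAKWZ}, we call it \textit{responsive in an amortized sense} if
the bound on its total processing time is within a polylogarithmic factor of the
bound on its number of events.

\subsection{Other Related Work}
\paragraph{Kinetic Closest Pair.}
The idea of driving a proximity structure by three sorted lists is due to
Basch~\etal~\cite{BGH}, and their closest pair KDS is the nearest ancestor of our
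construction. Its candidate sets, stored in search trees, correspond to our sets
of children, and Step~2 of our rule has a counterpart there. That structure also
maintains a diagram of maxima, and it retains only a constant number of
candidates per point, which suffices for the closest pair.

\paragraph{Kinetic All Nearest Neighbors and Semi-Yao Graph.}
Agarwal, Kaplan, and Sharir~\cite{AKS} gave the first efficient KDS for all the
nearest neighbors, using randomized range trees. Rahmati~\etal~\cite{RAKWZ}
reached linear space by viewing the Semi-Yao graph as the union of two Delaunay
triangulations defined by equilateral triangles. Their proof relies on an
algorithm for Delaunay triangulations under convex distance functions, on
separate certificates for interior and hull edges, on cascades of edge flips, and
on the weight-balanced tournaments of~\cite{AKS}. A general treatment of such
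kinetic triangulations appears in~\cite{AKRS}.

Rahmati, Abam, King, and Whitesides~\cite{RAKW} later maintained the Semi-Yao
graph from sorted lists, in any dimension. They carry out the repairs with
rank-based range trees, which take $O(n\log^2 n)$ space in the plane. The static
connection between three orders and this graph goes back to
Schnyder~\cite{Schnyder} and Bonichon~\etal~\cite{BGHI}.

\paragraph{Kinetic EMST.}
Rahmati and Zarei~\cite{RZ} maintain the Euclidean minimum spanning tree (EMST)
with $O(n^4)$ events by keeping the Delaunay edges sorted by length.
In~\cite{RAKWZ} this is reduced to $O(n^3\beta_{2s+2}^2(n)\log n)$ by sorting the
edges of the Yao graph instead. That graph is in turn maintained by six Delaunay
triangulations based on circular sectors.

\subsection{Main Contributions and Results}
\paragraph{Kinetic All Nearest Neighbors and Closest Pair.}
Theorems~\ref{thm:ann} and~\ref{thm:cp} are Theorems~7 and~8 of~\cite{RAKWZ},
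with the same bounds and all the same performance guarantees. Our proof uses only
balanced search trees and the definition of Davenport--Schinzel sequences. The
new ingredient is the repair rule, and in particular its third step.

\paragraph{Kinetic Semi-Yao Graph.}
Theorem~\ref{thm:syg} combines the space and time bounds of~\cite{RAKWZ} with the
worst-case locality and the $O(n^2)$ events of~\cite{RAKW}.

\paragraph{Kinetic EMST.}
Theorem~\ref{thm:emst} strengthens Theorem~14 of~\cite{RAKWZ}. It quotes the
classical KDS for the Euclidean Delaunay triangulation and bypasses the Yao
graph. We do not reprove the KDS of~\cite{RAKWZ} for the Yao graph itself.

\medskip
Table~\ref{tab} compares the bounds.

\begin{table}[t]
\small\centering
\begin{tabular}{|l|l|c|c|c|}\hline
problem & source & space & events & total time\\\hline\hline
all nearest & \cite{AKS} (randomized) & $n\log^2 n$ & $n^2\beta^2\log^3 n$ & $n^2\beta^2\log^4 n$\\
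neighbors & \cite{RAKW} & $n\log^2 n$ & $n^2\beta^2\log n$ & $n^2\beta\log^3 n$\\
 & \cite{RAKWZ} and here & $n$ & $n^2\beta^2\log n$ & $n^2\beta^2\log^2 n$\\\hline
Semi-Yao & \cite{RAKWZ} & $n$ & $n^2\beta$ & $n^2\beta\log n$\\
graph & \cite{RAKW} & $n\log^2 n$ & $n^2$ & $n^2\beta\log^3 n$\\
 & here & $n$ & $n^2$ & $n^2\beta\log n$\\\hline
EMST & \cite{RAKWZ} & $n$ & $n^3\beta^2\log n$ & $n^3\beta^2\log^2 n$\\
 & here & $n$ & $n^3\beta_c(n)$ & $n^3\beta_c(n)\log n$\\\hline
\end{tabular}
\vspace{8pt}
\caption{Asymptotic bounds in the plane. Here $\beta=\beta_{2s+2}(n)$, and $c$ is
a constant that depends on $s$.}
\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{sec:pre} proves two lemmas about the minimum of a changing set.
Section~\ref{sec:ann} contains the repair rule and the proof of the main theorem.
Section~\ref{sec:emst}, which the main theorem does not need, treats the EMST.
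Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:pre}
A \textit{Davenport--Schinzel sequence} of order $d$ has no two equal adjacent
terms and no alternating subsequence $abab\cdots$ of length $d+2$. Its maximum
length on $n$ symbols is $\lambda_d(n)=n\beta_d(n)$. For fixed $d$ we have
$\beta_d(n)=o(\log n)$~\cite{SA}, and $\beta_d(k)=O(\beta_d(n))$ whenever
$k=O(n)$.\footnote{For $k\le n$, concatenate $\lfloor n/k\rfloor$ sequences on
disjoint alphabets. For $k>n$, split the alphabet into $O(1)$ groups of at most
$n/2$ symbols. Every adjacent pair of terms survives in the restriction to some
two groups, and after merging repetitions each such restriction has length at
most $\lambda_d(n)$.} The following is the usual lower envelope
bound~\cite{SA}, stated in terms of orders.

\begin{lemma}\label{lem:env}
Suppose that a totally ordered set starts empty, always has $O(n)$ items, and
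changes by $m$ insertions of new items, by deletions, and by rearrangements. If
no two items exchange their order more than $d$ times, then the first item
changes $O(m\beta_{d+2}(n))$ times.
\end{lemma}
\begin{proof}
List the successive first items. In an alternation of two items of length $d+4$,
the middle $d+2$ terms occur while both items are present, which forces $d+1$
exchanges. So the list is a Davenport--Schinzel sequence of order $d+2$. Cut the
history into $\lceil m/n\rceil$ phases with at most $n$ insertions each. A phase
involves $O(\min\{m,n\})$ items and therefore contributes
$O(\min\{m,n\}\beta_{d+2}(n))$ terms. There are also at most $2m$ changes to or
from the empty set.
\end{proof}

Next we describe a \textit{kinetic tournament}~\cite{BGH} that allows updates.
Its event bound is that of~\cite[Theorem~3.1]{AKS}. At time $t$ we compare two
polynomials by their values just after $t$, and we order identical polynomials by
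a fixed rule.

\begin{lemma}\label{lem:tour}
Let $F$ be a set of polynomials of constant degree at most $d$ that starts empty,
always has $O(n)$ elements, and undergoes $m$ insertions and any number of
deletions. Its minimum can be maintained with $O(1+|F|)$ space and certificates
and $O(m\beta_{d+2}(n)\log n)$ events. Each event, insertion, or deletion takes
$O(\log n)$ time.
\end{lemma}
\begin{proof}
Place the elements, in any order, at the nodes $1,\dots,|F|$ of the binary tree
in which node $j$ has children $2j$ and $2j+1$. Each node records its
\textit{winner}, the least among its own element and the winners of its children.
It also records at most two certificates for this choice, and the earliest
failure time in its subtree. Only the time at the root enters the event queue.

An insertion uses node $|F|+1$. A deletion moves the element of the last node
into the vacated node and discards the last node. After an update or a failure,
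we recompute the records bottom-up along the at most two affected paths to the
root, in $O(\log n)$ time.

Regard an element as a new item whenever it is placed at a node, so that there
are at most $2m$ items. If $m_j$ of them are ever placed in the subtree of $j$,
then $\sum_j m_j=O(m\log n)$. A failure at $j$ marks a change in the minimum of
that subtree, so by Lemma~\ref{lem:env} there are $O(m_j\beta_{d+2}(n))$ such
failures. Summing over $j$ gives the bound.
\end{proof}

\section{All Nearest Neighbors and Closest Pair}\label{sec:ann}
We first express the Semi-Yao graph in terms of three orders. We then maintain it
under swaps, and finally add the tournaments.

\subsection{Computing All Nearest Neighbors from Three Orders}\label{sec:static}
Fix three unit vectors at mutual angles $2\pi/3$. Let $x(p)$, $y(p)$, $z(p)$ be
their inner products with $p$, so that $x(p)+y(p)+z(p)=0$. We assume that no two
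points collide and that no two points share one of these coordinates for all
time.\footnote{This loses no generality. Translating the $k$th trajectory by $kv$
achieves it for every vector $v$ outside finitely many algebraic curves. Take
$v=(\varepsilon_1,\varepsilon_2)$ with infinitesimals
$0<\varepsilon_2\ll\varepsilon_1$, and evaluate each test, which has constant
size, symbolically~\cite{EM}. By continuity, a nearest neighbor or closest pair
of the perturbed points is also one of the given points.}

Let $<_x$, $<_y$, $<_z$ be orders of $P$ by the three coordinates, with ties
broken arbitrarily. The points are distinct and their coordinates sum to zero, so
\begin{equation}\label{eq:star}
\text{no point precedes another in all three orders.}\tag{$*$}
\end{equation}
Define the \textit{$x$-wedge} of $p$ as
\[
W_x(p)=\{q\in P:\ q<_y p\ \text{ and }\ q<_z p\}.
\]
By~\eqref{eq:star}, every $q\in W_x(p)$ satisfies $p<_x q$. The
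\textit{$x$-parent} $\pi_x(p)$ is the $<_x$-first point of $W_x(p)$, or $\nil$ if
this set is empty. The set of \textit{$x$-children} of $q$ is
$K_x(q)=\{p:\pi_x(p)=q\}$. Define $W_y,\pi_y,K_y$ and $W_z,\pi_z,K_z$ by
permuting the roles of the coordinates.

Repeating these definitions for the coordinates $-x,-y,-z$, with the reversed
orders, gives each point three more wedges and parents. By~\eqref{eq:star}, the
six wedges of $p$ partition $P\setminus\{p\}$. The edges joining the points to
their parents form the Semi-Yao graph. The two triples of coordinates are handled
by separate copies of one algorithm, so we describe only the first.

The next lemma is known~\cite{BGH,AKS}, and we include a proof for completeness.

\begin{lemma}\label{lem:nn}
If no two points share a coordinate, then every nearest neighbor of a point $q$
is a child of $q$.
\end{lemma}
\begin{proof}
Let $p$ be a nearest neighbor of $q$, and assume by symmetry that $q\in W_x(p)$.
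The equilateral triangle $T=\{x\le x(q),\ y\le y(p),\ z\le z(p)\}$ has $p$ as a
vertex, and $q$ lies on the opposite side $uv$. The perpendicular bisector of
$pu$ passes through $v$, so $|qu|\le|qp|$, and likewise $|qv|\le|qp|$. Thus $T$
lies in the disk of radius $|qp|$ centered at $q$. If $\pi_x(p)\ne q$, then
$\pi_x(p)$ is interior to $T$, and so it is nearer to $q$ than $p$ is, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:build}
All parents can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
Insert the points in the order $<_y$ into a balanced search tree ordered by
$<_z$, in which each node records the $<_x$-first point of its subtree. Just
before $p$ is inserted, $W_x(p)$ is a prefix of the tree, so $\pi_x(p)$ can be
found in $O(\log n)$ time. The other parents are found in the same way.
\end{proof}

\subsection{Kinetic Semi-Yao Graph}\label{sec:syg}
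We store each of the three orders in an array, with a certificate for every
consecutive pair. Each point knows its positions in the arrays and its parents.
Each set $K_x(q)$ is kept in two balanced search trees, ordered by $<_y$ and by
$<_z$, and symmetrically for $K_y(q)$ and $K_z(q)$. All of this takes $O(n)$
space.

An event is a \textit{swap} of two consecutive points in one array. If several
swaps are due at the same time, we perform them one by one until the arrays are
correct just after that time. Each swap exchanges two points that are tied at
that moment, so \eqref{eq:star} holds before and after it.

By symmetry, consider a swap in $<_x$, with $b<_x a$ before it and $a<_x b$ after
it. The orders $<_y$ and $<_z$ disagree on $a$ and $b$, for otherwise
\eqref{eq:star} would fail on one side of the swap. Exchanging the names $y$ and
$z$ if necessary, we may assume that
\[
a<_y b\qquad\text{and}\qquad b<_z a .
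\]
We repair the parents as follows, updating the sets of children as we go.
\begin{description}
\item[Step 1.] If $\pi_z(b)=\nil$ or $a<_z\pi_z(b)$, set $\pi_z(b):=a$.
\item[Step 2.] For each $p\in K_x(b)$ with $a<_z p$, set $\pi_x(p):=a$.
\item[Step 3.] If $\pi_y(a)=b$, set $\pi_y(a)$ to the $<_y$-first point of
$S=\{\pi_y(b)\}\cup K_x(b)$. Here $\nil$ is omitted from $S$, and the result is
$\nil$ if $S$ is empty.
\end{description}

\begin{lemma}\label{lem:swap}
After these three steps, all parents are correct.
\end{lemma}
\begin{proof}
The swap changes only two wedges: $a$ enters $W_z(b)$, and $b$ leaves $W_y(a)$.
Since $<_y$ and $<_z$ are unchanged, the only $y$- or $z$-parents that can change
are $\pi_z(b)$, which Step~1 corrects, and $\pi_y(a)$, which changes only if it
was $b$.

An $x$-parent $\pi_x(p)$ changes exactly when it was $b$ and $a\in W_x(p)$, and
then it becomes $a$. For $p\in K_x(b)$ we have $a<_y b<_y p$, so $a\in W_x(p)$ if
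and only if $a<_z p$. Hence Step~2 is correct, and every remaining $p\in K_x(b)$
satisfies $p<_z a$.

For Step~3, suppose that $\pi_y(a)$ was $b$, and let all notation refer to the
new orders. Because $a$ and $b$ are consecutive in $<_x$,
\[
W_y(a)=\{p:\ p<_x b\ \text{ and }\ p<_z a\}.
\]
This set contains $W_y(b)$ and $K_x(b)$, and therefore it contains $S$. It
remains to show that its $<_y$-first point $c$, if there is one, lies in $S$.
\begin{itemize}
\item If $c<_z b$, then $c\in W_y(b)\subseteq W_y(a)$, so $c=\pi_y(b)$.
\item Otherwise $b<_z c$. Also $b<_y c$, since $b$ was the $y$-parent of $a$.
Thus $b\in W_x(c)$. If some $r\in W_x(c)$ had $r<_x b$, then $r<_z c<_z a$ would
put $r$ in $W_y(a)$, and $r<_y c$ would contradict the choice of $c$. So
$\pi_x(c)=b$, that is, $c\in K_x(b)$.
\end{itemize}
In both cases $c\in S$.
\end{proof}

\begin{theorem}\label{thm:syg}
The Semi-Yao graph can be maintained with $O(n)$ space and $O(n\log n)$
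preprocessing time, with each point in $O(1)$ certificates. There are $O(n^2)$
events and $O(n^2\beta_{s+2}(n))$ changes of parent, and the total processing
time is $O(n^2\beta_{s+2}(n)\log n)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:build} gives the initial structure, and Lemma~\ref{lem:swap} shows
that it stays correct. To keep the search trees sorted, we remove $a$ and $b$
from the $O(1)$ trees containing them before a swap and reinsert them afterwards.
Step~2 repeatedly takes the $<_z$-last point of $K_x(b)$, and Step~3 needs only
its $<_y$-first point. So a swap that changes $k$ parents takes
$O((1+k)\log n)$ time.

Two points swap at most $s$ times in each order, which gives $O(n^2)$ events. For
the same reason each set $W_x(p)$ receives $O(n)$ insertions, counting its
initial members. As in~\cite{RAKWZ}, Lemma~\ref{lem:env} now shows that its
$<_x$-first point changes $O(n\beta_{s+2}(n))$ times. Sum this over the $6n$
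wedges.
\end{proof}

\subsection{Kinetic All Nearest Neighbors}
For each point $q$, we keep the squared distances from $q$ to its children, of
all six kinds, in a tournament from Lemma~\ref{lem:tour}. Each change of parent
causes at most one deletion and one insertion. This yields the main theorem.

\begin{theorem}\label{thm:ann}
All the nearest neighbors can be maintained by a deterministic KDS with $O(n)$
space and $O(n\log n)$ preprocessing time. It processes
$O(n^2\beta_{2s+2}^2(n)\log n)$ events in total time
$O(n^2\beta_{2s+2}^2(n)\log^2 n)$. The KDS is compact, efficient, responsive in
an amortized sense, and local on average.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nn}, the winner of the tournament of $q$ is a nearest neighbor
of $q$ at all but finitely many times, and so by continuity at all times.

The tournaments hold at most $6n$ elements altogether. Thus they can be built by
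insertions in $O(n\log n)$ time, and the whole KDS has $O(n)$ space and
certificates. It is therefore compact and local on average.

By Theorem~\ref{thm:syg}, the tournaments receive $O(n^2\beta_{s+2}(n))$
insertions in total. Squared distances have degree at most $2s$, so
Lemma~\ref{lem:tour} bounds the number of events by
\[
O(n^2\beta_{s+2}(n)\,\beta_{2s+2}(n)\log n)=O(n^2\beta_{2s+2}^2(n)\log n).
\]
Each swap, change of parent, and tournament event costs $O(\log n)$ time. This
gives the total time and the amortized responsiveness.

For efficiency, take stationary points $(i,0)$ and moving points $(t-jn,1/2)$ in
Cartesian coordinates, for $1\le i,j\le n/2$. At time $t=i+jn$, the $i$th
stationary point and the $j$th moving point form the unique closest pair. So the
nearest neighbors can change $\Omega(n^2)$ times.
\end{proof}

\subsection{Kinetic Closest Pair}
By Lemma~\ref{lem:nn}, a shortest edge of the Semi-Yao graph is a closest pair.
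We therefore put the squared lengths of all its edges, at most $6n$ of them, into
a single tournament. The preceding proof applies unchanged, including its lower
bound example.

\begin{theorem}\label{thm:cp}
The closest pair can be maintained with all the bounds and guarantees of
Theorem~\ref{thm:ann}.
\end{theorem}

\section{EMST}\label{sec:emst}
In this section we assume that the motion is in general position. In particular,
no two distances are equal for all time. We use link-cut trees~\cite{ST}, which
support links, cuts, and connectivity queries on a forest in $O(\log n)$ time and
linear space. We also use the following result.

\begin{theorem}[\cite{AGMR}]\label{thm:dt}
The Euclidean Delaunay triangulation of $P$ can be maintained with $O(n)$ space
and certificates after $O(n\log n)$ preprocessing time. There are
$O(n^3\beta_c(n))$ events, for a constant $c$ depending on $s$. Each of them
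changes $O(1)$ edges and takes $O(\log n)$ time.
\end{theorem}

We may take $c\ge2s+2$. Following~\cite{RZ,RAKWZ}, we keep a sparse supergraph of
the EMST sorted by length. Our supergraph is updated lazily, so that it changes
only a nearly quadratic number of times.

\subsection{A Supergraph of the EMST}
For each point $p$ and each of its six wedges $W$, we store a \textit{proxy}
$r(p,W)$. It is either a point of $W$ or $\nil$, which counts as infinitely far
away. We require that
\begin{equation}\label{eq:inv}
\text{no Delaunay neighbor of $p$ in $W$ is nearer to $p$ than $r(p,W)$.}
\tag{$**$}
\end{equation}
Let $H$ be the graph joining each point to its proxies. It has at most $6n$
edges. The next proof is Yao's wedge argument~\cite{Yao}.

\begin{lemma}\label{lem:H}
When there are no ties among distances or coordinates, $H$ contains the EMST.
\end{lemma}
\begin{proof}
Let $pq$ be an edge of the EMST, with $q$ in the wedge $W$ of $p$. It is a
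Delaunay edge, so $r=r(p,W)$ is not $\nil$ and $|pr|\le|pq|$. If $r\ne q$, then
$|pr|<|pq|$ and $\angle qpr<\pi/3$, and hence $|qr|<|pq|$. But an edge of the
EMST cannot be the longest side of a triangle. So $r=q$.
\end{proof}

\subsection{Kinetic EMST}
We maintain the Delaunay triangulation, the proxies, a list $L$ of the edges of
$H$ sorted by length, and the minimum spanning tree of $H$ as a link-cut tree.
Initially each proxy is the nearest Delaunay neighbor in its wedge, or $\nil$ if
there is none. Besides the certificates of Theorem~\ref{thm:dt}, we certify
\begin{itemize}
\item the wedge in which each Delaunay neighbor and each proxy of a point lies,
\item condition~\eqref{eq:inv}, by at most two comparisons per Delaunay edge, and
\item the order of each consecutive pair in $L$.
\end{itemize}
A Delaunay event, or the passage of a Delaunay neighbor into another wedge,
replaces $O(1)$ of these certificates. The following two cases need more work.

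\paragraph{Case (a): a proxy leaves its wedge or violates~\eqref{eq:inv}.}
We \textit{reset} it to the point of the wedge nearest to the apex, or to $\nil$
if the wedge is empty, by scanning all of $P$. We then rebuild $L$, the spanning
tree, and the certificates above in $O(n\log n)$ time.

\paragraph{Case (b): an edge $e'$ becomes shorter than its predecessor $e$ in $L$.}
We swap them. The tree changes exactly when it contains $e$ and $e'$ joins the
two components left by removing $e$. In that case $e'$ replaces $e$. The link-cut
tree performs the test and the exchange in $O(\log n)$ time.

\begin{theorem}\label{thm:emst}
The EMST can be maintained with $O(n)$ space and $O(n\log n)$ preprocessing time.
The KDS processes $O(n^3\beta_c(n))$ events in total time
$O(n^3\beta_c(n)\log n)$. It is compact, responsive in an amortized sense, and
local on average.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{lem:H} and continuity, and there are $O(n)$
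certificates. Wedge certificates fail $O(n^2)$ times, since each failure is a
swap in a coordinate order.

After a reset of $r(p,W)$, no further reset of it occurs until the point of $W$
nearest to $p$ changes. By Lemma~\ref{lem:env}, with $m=O(n)$ and $d=2s$, that
point changes $O(n\beta_{2s+2}(n))$ times. So there are $O(n^2\beta_{2s+2}(n))$
resets, at a total cost of $O(n^3\beta_{2s+2}(n)\log n)$.

Each reset adds at most one edge to $H$. Hence only $O(n^3\beta_{2s+2}(n))$ pairs
of edges are ever in $L$ together, and each pair swaps at most $2s$ times. Adding
the events of Theorem~\ref{thm:dt} completes the count. Every event other than a
reset takes $O(\log n)$ time.
\end{proof}

Since $\beta_c(n)=o(\log n)$, these bounds are below the
$O(n^3\beta_{2s+2}^2(n)\log n)$ events and $O(n^3\beta_{2s+2}^2(n)\log^2 n)$ time
of~\cite{RAKWZ}.

\section{Discussion and Open Problems}\label{sec:open}
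The Semi-Yao graph contains enough information to repair itself after a swap, and
this accounts for the linear space in Theorem~\ref{thm:ann}. As in~\cite{RAKWZ},
the nearest neighbor structure is neither local nor responsive in the worst case,
because a point may have many children and Step~2 may move all of them. It would
be interesting to obtain these two guarantees while keeping the structure
efficient.

Our rule uses the planar fact that three orders define all six wedges. We do not
know whether a similar rule can replace the range trees of~\cite{RAKW} in higher
dimensions. For the EMST, both the Delaunay triangulation and the list $L$
contribute nearly cubic terms, so a subcubic number of events would require
progress on both.

\end{document}
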